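\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\tp}{{\rm top}}
\newcommand{\bt}{{\rm bot}}
\newcommand{\ent}{{\rm in}}
\newcommand{\ex}{{\rm out}}
\newcommand{\demph}[1]{{\sl #1}}

\title[Irreducibility is Undecidable]{Irreducibility of the Dispersion Polynomial\\ is Undecidable}
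\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A75, 03D35, 12E05, 05C50.}
\keywords{Bloch Variety, Fermi Variety, Dispersion Polynomial, Hilbert's Tenth Problem}

\begin{document}

\begin{abstract}
Given $d\geq 2$ and a polynomial $\Phi$ with integer coefficients, we construct a connected, unweighted $\ZZ^d$-periodic graph with the following property. The dispersion polynomial of its Schr\"odinger operator is irreducible for every period lattice and every real potential if and only if $\Phi$ has no zero in the positive integers. Thus no algorithm decides whether a periodic graph has an irreducible Bloch variety for all periodic potentials. We prove the same for the irreducibility of Fermi varieties, and for the absence of embedded eigenvalues, at all but finitely many energies.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the Schr\"odinger operator on a $\ZZ^d$-periodic graph $\Gamma$, with a real potential that is periodic under $Q\ZZ=q_1\ZZ\oplus\dots\oplus q_d\ZZ$. Floquet theory replaces this operator by a finite matrix of Laurent polynomials, whose characteristic polynomial $D_Q(z,\lambda)$ is the \demph{dispersion polynomial}. The equation $D_Q=0$ defines the \demph{Bloch variety}, and fixing the energy $\lambda$ gives a \demph{Fermi variety}.

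The way these varieties decompose governs how the operator responds to a defect. Kuchment and Vainberg~\cite{KV} showed that where the Fermi variety is irreducible, a local perturbation can create an eigenvalue inside a band only through a finitely supported eigenfunction. Shipman~\cite{Ship14} showed that this can fail when the variety is reducible. The surveys~\cite{Overview,SS} describe further consequences.

For this reason much work has gone into finding graphs on which irreducibility holds for \emph{all} potentials. The square lattice was treated in~\cite{Battig,GKT} for $d=2,3$ and in~\cite{Liu22} in every dimension. Other lattices were treated in~\cite{FLM,FLM2}. Faust and Lopez Garcia~\cite{FLG} gave sufficient conditions in terms of Newton polytopes, and showed that for graphs such as the hexagonal and diamond lattices $D_Q$ is irreducible for every $Q$ and every potential. Liu~\cite{Liu26} has proved the corresponding statement on $\RR^d$. For \emph{generic} parameters the graph problem is now solved. Faust and Liu~\cite{FL} treated generic edge weights and potentials. Li~\cite{Li} then showed that, for fixed weights and a connected quotient graph, a generic potential gives an irreducible dispersion polynomial unless the graph is a Cartesian product of an explicit kind. It remains to characterize the graphs for which $D_Q$ is irreducible for every $Q$ and every potential.

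We show that no effective characterization exists. For each $d\geq2$ and each integer polynomial $\Phi$, we construct a connected unweighted $\ZZ^d$-periodic graph that has this property exactly when $\Phi$ has no zero in the positive integers (Theorem~\ref{thm:bloch}). The property is therefore undecidable, and it remains so among graphs with one fixed quotient (Corollary~\ref{cor:fixed}). The first period at which $D_Q$ can factor has no computable bound. The same graphs show that one cannot decide whether, for every periodic potential, all but finitely many Fermi varieties are irreducible, or whether local defects can create embedded eigenvalues at only finitely many energies (Theorem~\ref{thm:fermi}).

To encode an equation we must control the factorization of $D_Q$ for all periods and potentials at once. We do this for two layers of $\ZZ^d$ decorated with arbitrary finite graphs. Up to flat bands, the dispersion polynomial of such a graph factors if and only if the decorations have the same effect on the two layers at every energy (Theorem~\ref{thm:criterion}). We then choose the decorations so that this condition expresses a prescribed system of equalities and disjunctions in the values of the potential, and so that flat bands never occur (Theorem~\ref{thm:realization}).

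Several ingredients come from earlier work. The use of roots of unity to gather asymptotic branches into one factor follows~\cite{Liu22,FLM,FLG}. Bilayers are the standard source of reducibility~\cite{Ship14,Ship20,FLS}, and our embedded eigenfunctions are built as in~\cite{Ship14}. A symmetry that appears only after vertices are eliminated is called latent~\cite{KSSW,Rontgen}. We attach our decorations by a variant of Godsil--McKay switching~\cite{GM}. What we add is the proof that, in our class, reducibility \emph{forces} a latent symmetry, and that latent symmetries can encode arithmetic. Undecidability is known for the spectral gap of quantum many-body systems~\cite{CPW}; we know of no earlier result of this kind for Bloch or Fermi varieties.

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:bilayer} factors the dispersion polynomial of a decorated bilayer. Section~\ref{sec:encode} turns systems of conditions into graphs, and Section~\ref{sec:app} draws the consequences.

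\section{Preliminaries}\label{sec:prelim}

\subsection{Periodic Graphs and Floquet Theory}
See~\cite{FLG,SS} for details. A \demph{$\ZZ^d$-periodic graph} $\Gamma$ is a locally finite simple graph with a free action of $\ZZ^d$ that has finitely many orbits. It is described by a finite list of vertex and edge orbits. A \demph{potential} is a real function $V$ on the vertices. Let $A$ be the adjacency operator. The graph Laplacian differs from $-A$ by a $\ZZ^d$-periodic potential. Since we consider all potentials, we may change the sign of the energy and work with
\[
H=A+V.
\]

Let $Q=(q_1,\dots,q_d)\in\NN^d$, let $V$ be $Q\ZZ$-periodic, and let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis of $\ZZ^d$. A \demph{Floquet function} with multiplier $z\in(\CC^\times)^d$ satisfies $\psi(v+q_j\varepsilon_j)=z_j\psi(v)$ for all $j$. On these functions $H$ acts by a finite matrix $H_Q(z)$, which is Hermitian on the unit torus $\TT^d$. We set
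\[
D_Q(z,\lambda)=\det(\lambda-H_Q(z))\in\CC[z^{\pm},\lambda].
\]
This is monic in $\lambda$, and we always take its factors to be monic. The \demph{bands} are the ranges on $\TT^d$ of the ordered eigenvalues of $H_Q(z)$. A factor of $D_Q$ is \demph{flat} if it lies in $\CC[\lambda]$.

\begin{Remark}\label{rm:basic}
(i) If $\lambda-\lambda_0$ divides $D_Q$, then $\lambda_0-H_Q(z)$ has a nonzero kernel vector with Laurent polynomial entries. Its coefficients give a finitely supported eigenfunction of $H$.

(ii) For $z\in\TT^d$, any factor of $D_Q$ has only real roots in $\lambda$. Its coefficients are therefore Laurent polynomials that are real on $\TT^d$, and so their supports are symmetric about the origin.
\hfill$\diamond$
\end{Remark}

\begin{Fact}[\cite{KV}]\label{fact:KV}
Suppose that $\lambda_0$ is interior to a band and that $D_Q(z,\lambda_0)$ is irreducible. If $\psi\in\ell^2(\Gamma)$ is an eigenfunction with eigenvalue $\lambda_0$ of a finitely supported perturbation of $H$, then $\psi$ has finite support.
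\end{Fact}

\subsection{Algebra and Computability}
For a field $k$, let $k((z_1^{-1}))$ be the field of formal Laurent series in $z_1^{-1}$. Unless we say otherwise, \demph{degree} and \demph{leading term} refer to the variable $z_1$. With $\eta$ an indeterminate, $o(1)$ denotes an element of $z_1^{-1}k[\eta][[z_1^{-1}]]$. By Hensel's lemma, an expression $\eta+o(1)$ has a simple root $\eta\in k((z_1^{-1}))$ of negative degree.

\begin{Fact}[Bertini--Noether, {\cite[Proposition 9.4.3]{FJ}}]\label{fact:BN}
If $g\in\CC[z^\pm,\lambda]$ is irreducible over the algebraic closure of $\CC(\lambda)$, then $g(z,\lambda_0)$ is irreducible for all but finitely many $\lambda_0\in\CC$.
\end{Fact}

\begin{Fact}[Davis--Putnam--Robinson--Matiyasevich, \cite{Mat}]\label{fact:MRDP}
For every recursively enumerable set $\mathcal H$ of positive integers there is an integer polynomial $\Phi$ such that $u\in\mathcal H$ if and only if $\Phi(u,v_1,\dots,v_k)=0$ for some positive integers $v_i$. In particular, no algorithm decides whether an integer polynomial has a zero in the positive integers.
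\end{Fact}

\section{Dispersion Polynomials of Decorated Bilayers}\label{sec:bilayer}

Fix integers $d\geq2$, $r,s\geq1$, and $N>3r+d$. Let $\delta_1=\varepsilon_1$, and let $\delta_j=j\varepsilon_1+\varepsilon_j$ for $2\leq j\leq d$. These vectors form a basis of $\ZZ^d$, and the first coordinate of $\delta_j$ is $j$. Writing $f^\sharp(z)=f(z)+f(z^{-1})$, set
\[
h=1+\sum_{j=1}^d z^{-\delta_j},\qquad p=\big(z_1^Nh\big)^\sharp,\qquad c=\big(z_1^{2N}(h+z_2^5)\big)^\sharp .
\]
The supports of $p$ and $c$ are disjoint and omit the origin, and all nonzero coefficients equal $1$.

\begin{Definition}\label{def:bilayer}
Take two copies of $\ZZ^d$, the \demph{top} and \demph{bottom layers}, and call their vertices \demph{sites}. Join $x$ to $x+a$ in the same layer when $a$ lies in the support of $p+c$, and to $x+a$ in the other layer when $a$ lies in the support of $c$.

A \demph{decorated bilayer} is a periodic graph obtained by adding disjoint finite graphs, called \demph{gadgets}, each joined by edges to sites of one layer only. Its period lattice is $s\ZZ\oplus\ZZ^{d-1}$, which we identify with $\ZZ^d$. We require that two sites adjacent to the same gadget differ by a vector
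\begin{equation}\label{eq:range}
(a_1,a_2,0,\dots,0)\quad\text{with}\quad |a_1|\leq r\ \text{ and }\ a_2\in\{0,\pm6\}.
\end{equation}
\hfill$\diamond$
\end{Definition}

Let $V$ be a $Q\ZZ$-periodic potential on a decorated bilayer. For $\tau\in\{\tp,\bt\}$, let $V_\tau$ be the restriction of $V$ to layer $\tau$, let $K_\tau$ be the restriction of $H$ to the gadgets of that layer, and let $B_\tau$ be the adjacency matrix between the layer and its gadgets. Eliminating the gadgets replaces $V_\tau$ by
\[
\Sigma_\tau(\lambda)=V_\tau+B_\tau(\lambda-K_\tau)^{-1}B_\tau^T ,
\]
an operator on functions on $\ZZ^d$. We call $V$ \demph{balanced} if $\Sigma_\tp(\lambda)=\Sigma_\bt(\lambda)$ identically in $\lambda$.

Put $M=\frac12(\Sigma_\tp+\Sigma_\bt)$ and $C=\frac12(\Sigma_\tp-\Sigma_\bt)$. Split a function on the sites into its symmetric ($+$) and antisymmetric ($-$) parts under the exchange of layers. The Schur complement of $\lambda-H$ on the sites is then
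\begin{equation}\label{eq:R}
R(\lambda)=\begin{pmatrix}\lambda-p_+-M&-C\\-C&\lambda-p_--M\end{pmatrix},\qquad p_+=p+2c,\quad p_-=p,
\end{equation}
where a Laurent polynomial acts as the corresponding combination of shifts.

Let $\calU$ be the kernel of the map $z\mapsto(z_1^{sq_1},z_2^{q_2},\dots,z_d^{q_d})$ on $(\CC^\times)^d$, and write $\hat g$ for the pullback of $g(z,\lambda)$ under this map. As in~\cite{GKT,FLG}, the functions $x\mapsto(\mu z)^x$ for $\mu\in\calU$ form a basis of the Floquet functions on a layer. In this basis $R$ becomes a matrix $\hat R(z,\lambda)$ indexed by pairs $i=(\pm,\mu)$, in which $p_\pm$ contribute the diagonal entries $p_i=p_\pm(\mu z)$. Let $\kappa(\lambda)$ be the characteristic polynomial of $K_\tp\oplus K_\bt$ on one period of gadgets. Then
\begin{equation}\label{eq:schur}
\hat D_Q(z,\lambda)=\kappa(\lambda)\det\hat R(z,\lambda).
\end{equation}
The entries of the matrices $\hat M$ and $\hat C$ are linear combinations of monomials $z^a$ with $a$ as in~\eqref{eq:range}. Their coefficients are rational functions of $\lambda$ that are bounded at infinity and have poles only at roots of $\kappa$.

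The polynomials $p$ and $c$ were chosen to keep the $p_i$ apart, whatever the period.

\begin{Lemma}\label{lem:sep}
Let $1\neq\mu\in\calU$.
\begin{enumerate}
\item[(a)] The leading term of $p(\mu z)-p(z)$ is a single monomial, of degree at least $N-d$.
\item[(b)] If $\mu_2^5=1$, the leading term of $p_+(\mu z)-\mu_1^{2N}p_+(z)$ is a single monomial, of degree at least $2N-d$.
\end{enumerate}
Moreover, $\deg(p_i-p_j)\geq N-d$ for all indices $i\neq j$.
\end{Lemma}

\begin{proof}
Let $l$ be least with $\mu^{\delta_l}\neq1$. In (a), the leading term is $(\mu_1^N-1)z_1^N$ if $\mu_1^N\neq1$, and is $(\mu^{-\delta_l}-1)z_1^Nz^{-\delta_l}$ otherwise. In (b), it is $2\mu_1^{2N}(\mu^{-\delta_l}-1)z_1^{2N}z^{-\delta_l}$.

The leading term of $p_+$ is $2z_1^{2N}(1+z_2^5)$. Hence $p_+(\mu z)-p_+(z)$ has degree $2N$ unless $\mu_1^{2N}=\mu_2^5=1$, in which case (b) applies. Together with (a), this proves the last claim for indices of equal sign. For indices of opposite sign the difference has degree $2N$.
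\end{proof}

Let $\KK=\CC(z_2,\dots,z_d)((z_1^{-1}))$.

\begin{Lemma}\label{lem:branches}
In $\KK[\lambda]$ we have
\[
\hat D_Q=\tilde\kappa(\lambda)\prod_i(\lambda-\lambda_i),
\]
where $\deg(\lambda_i-p_i)\leq r$ and the coefficients of $\tilde\kappa-\kappa$ have negative degree. For each sign there is an irreducible factor $g_\pm$ of $D_Q$, of multiplicity one, such that $\hat g_\pm$ vanishes at $\lambda_{\pm,\mu}$ for all $\mu\in\calU$. Possibly $g_+=g_-$. Every other irreducible factor of $D_Q$ is flat.
\end{Lemma}

\begin{proof}
Substitute $\lambda=p_i+z_1^{r+1}\eta$ into $\hat R$. The $i$th diagonal entry becomes $z_1^{r+1}(\eta+o(1))$. Since $N-d>r+1$, the $j$th becomes $(p_i-p_j)(1+o(1))$ for $j\neq i$. The entries off the diagonal have degree at most $r$. Rescaling the rows and using~\eqref{eq:schur}, we find $\hat D_Q=u\cdot(\eta+o(1))$ with $u\in\KK^\times$. Hensel's lemma gives the root $\lambda_i$. These roots are distinct by Lemma~\ref{lem:sep}, and we let $\tilde\kappa$ be the remaining monic factor.

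For each $\lambda\in\CC$ with $\kappa(\lambda)\neq0$, both $\det\hat R$ and $\prod_i(\lambda-\lambda_i)$ equal $(1+o(1))\prod_i(-p_i)$. Thus $\tilde\kappa(\lambda)=\kappa(\lambda)+o(1)$, and interpolation gives the claim about the coefficients. Since $\lambda_i$ has positive degree, it is not a root of $\tilde\kappa$, so it is a simple root of $\hat D_Q$.

Let $g_\pm$ be the irreducible factor of $D_Q$ whose pullback vanishes at $\lambda_{\pm,1}$. The substitution $z\mapsto\mu z$ is an automorphism of $\KK$ that preserves degrees and fixes $\hat D_Q$ and $\hat g_\pm$. It therefore sends $\lambda_{\pm,1}$ to $\lambda_{\pm,\mu}$, which is then also a root of $\hat g_\pm$.

If $g$ is any other irreducible factor, then $\hat g$ is a monic factor of $\tilde\kappa$. By Gauss's lemma its coefficients have degree at most $0$. Their parts of degree $0$ form a monic factor of $\kappa$, so these parts are constants. By Remark~\ref{rm:basic}(ii) there are no terms of negative degree. Hence $g$ is flat.
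\end{proof}

It remains to decide when $g_+=g_-$. If the two factors differ, a branch of $g_-$ must pass undisturbed through the branches of $g_+$. We show that any coupling $C$, however small, prevents this.

\begin{Theorem}\label{thm:criterion}
Let $V$ be a $Q\ZZ$-periodic potential on a decorated bilayer. Then $g_+\neq g_-$ if and only if $V$ is balanced.
\end{Theorem}

\begin{proof}
If $C=0$, then $D_Q/\kappa$ is the product in $\CC(\lambda)[z^\pm]$ of the Floquet determinants of the two diagonal blocks of~\eqref{eq:R}. Each of these contains both positive and negative powers of $z_1$, so neither is a unit. Thus $D_Q$ has at least two irreducible factors that are not flat, and $g_+\neq g_-$ by Lemma~\ref{lem:branches}.

Now suppose, for a contradiction, that $C\neq0$ and $g_+\neq g_-$.

\smallskip\noindent\emph{Step 1: a nonzero coupling.}
Choose $m\geq0$ so that $\lambda^mC(\lambda)$ has a finite nonzero limit $C_0$ as $\lambda\to\infty$. The matrix $\hat C_0(z)$ is nonzero, and $\hat C_0(\rho z)_{\mu,\nu}=\hat C_0(z)_{\rho\mu,\rho\nu}$ for $\rho\in\calU$. So there is a $\nu\in\calU$ with $\gamma:=(\hat C_0)_{1,\nu}\neq0$. As $\hat C_0$ is Hermitian on $\TT^d$, also $\gamma':=(\hat C_0)_{\nu,1}\neq0$.

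By~\eqref{eq:range}, the leading coefficients of $\gamma$ and $\gamma'$ are nonzero combinations of $1,z_2^6,z_2^{-6}$, and so each vanishes for at most two values of $z_2^6$. The five solutions of $\zeta^5=-1$ have distinct sixth powers. Fix a solution $\zeta$ at which neither leading coefficient vanishes.

\smallskip\noindent\emph{Step 2: an undisturbed branch.}
Since $g_+\neq g_-$, the polynomial $\hat g_-$ is the product of $\prod_\mu(\lambda-\lambda_{-,\mu})$ and a monic factor of $\tilde\kappa$. Substitute $\lambda=p(\nu z)+z_1^{r+1}\eta$. The factor with $\mu=\nu$ becomes $z_1^{r+1}(\eta+o(1))$. By Lemma~\ref{lem:sep}(a), and because the leading term of $p$ is a monomial, every other factor becomes a monomial in $z$ times $1+o(1)$. Hence
\[
\hat g_-\big(z,\,p(\nu z)+z_1^{r+1}\eta\big)=u\cdot(\eta+F),
\]
where $u$ is a monomial and $F=o(1)$. The left side is a Laurent polynomial, so
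\[
F\in z_1^{-1}\,\CC[z_1^{-1},z_2^{\pm},\dots,z_d^{\pm},\eta].
\]

From now on let $z=(t,z_2,1,\dots,1)$, with $t>0$ large and $\frac12<|z_2|<2$. Implied constants will be independent of $t$ and $z_2$. By Rouch\'e's theorem, $\eta+F$ has exactly one root with $|\eta|<1$, and this root is holomorphic in $z_2$. We obtain a holomorphic function $\lambda(z_2)$ on the whole annulus with
\begin{equation}\label{eq:branch}
\hat D_Q(z,\lambda(z_2))=0,\qquad \lambda(z_2)=p(\nu z)+O(t^{r+1}).
\end{equation}
In particular $|\lambda(z_2)|$ is comparable to $t^N$. We evaluate $\hat R$ along this branch.

\smallskip\noindent\emph{Step 3: an isolated crossing.}
As $t\to\infty$, the function $t^{-2N}p_+(z)$ converges uniformly to $2(1+z_2^5)$, which has a simple zero at $\zeta$. So we may use $\xi=p_+(z)$ as a coordinate. That is, $z_2$ is a holomorphic function of $\xi$ on the closed disc $|\xi|\leq t^{N+1}$, and it tends to $\zeta$ uniformly as $t\to\infty$.

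On this disc, every diagonal entry of $\hat R$ other than those indexed by $(+,1)$ and $(-,\nu)$ has modulus at least a positive constant times $t^{N-d}$. For $(-,\mu)$ this follows from~\eqref{eq:branch} and Lemma~\ref{lem:sep}(a). For $(+,\mu)$ with $\mu_2^5\neq1$, the value $|p_+(\mu z)|$ is comparable to $t^{2N}$. For $(+,\mu)$ with $\mu_2^5=1$ it follows from Lemma~\ref{lem:sep}(b), since $\xi$ and $\lambda$ are $O(t^{N+1})$ and $2N-d>N+1$.

The entries of $\hat M$ are $O(t^r)$, and $\hat C=\lambda^{-m}(\hat C_0+O(t^{r-N}))$. So the principal submatrix of $\hat R$ that omits $(+,1)$ and $(-,\nu)$ can be inverted by a Neumann series. Let $Y$ be the $2\times2$ Schur complement on these two indices. Every term in the resulting expansion of an off-diagonal entry of $Y$ passes from one sign to the other, and so contains an entry of $\hat C$. Therefore
\begin{align*}
Y_{11}&=-\xi+O(t^N),\\
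Y_{12}&=-\lambda^{-m}\big(\gamma(z)+O(t^{2r+d-N})\big),\\
Y_{21}&=-\lambda^{-m}\big(\gamma'(z)+O(t^{2r+d-N})\big).
\end{align*}
By the choice of $\zeta$, both $|\gamma(z)|$ and $|\gamma'(z)|$ are at least a positive constant times $t^{-r}$. Since $N>3r+d$, the product $Y_{12}Y_{21}$ has no zero on the disc when $t$ is large. By Rouch\'e's theorem, $Y_{11}$ does have a zero there. At that point $\det Y\neq0$ and $\kappa(\lambda)\neq0$, so $\hat D_Q\neq0$ by~\eqref{eq:schur}. This contradicts~\eqref{eq:branch}.
\end{proof}

The same condition governs the Fermi varieties.

\begin{Corollary}\label{cor:fermi}
If $V$ is balanced, then all but finitely many Fermi varieties are reducible. If $V$ is not balanced, then $D_Q(z,\lambda_0)$ is irreducible for all but finitely many $\lambda_0\in\CC$.
\end{Corollary}

\begin{proof}
Suppose that $V$ is balanced. Neither $g_+(z,\lambda_0)$ nor $g_-(z,\lambda_0)$ is a unit, apart from finitely many $\lambda_0$. The variety $g_+=g_-=0$ has dimension at most $d-1$, so a common factor at $\lambda_0$ gives one of its finitely many components. This proves the first claim.

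Suppose that $V$ is not balanced, and let $k=\CC(\lambda)$. By Theorem~\ref{thm:criterion} and Gauss's lemma, $D_Q$ is irreducible in $k[z^\pm]$. We find a nonsingular zero of $D_Q$ with coordinates in $k((z_1^{-1}))^\times$. Set $z_3=\dots=z_d=1$. Since $-1$ is a simple root of $1+z_2^5$, Hensel's lemma solves the equation $p_+(z)=z_1^{r+1}\eta$ by a series $z_2=-1+o(1)$. After this substitution the diagonal entry of $\hat R$ indexed by $(+,1)$ is $-z_1^{r+1}(\eta+o(1))$. By the case distinction in Step 3 for the indices $(+,\mu)$, and directly for the indices $(-,\mu)$, every other diagonal entry is $bz_1^l(1+o(1))$ for some $b\in\CC^\times$ and $l\geq N$. So $\hat D_Q$ is a nonzero multiple of $\eta+o(1)$ and has a simple root in $\eta$. By the chain rule $\partial\hat D_Q/\partial z_2\neq0$ at this point, and its image is the required zero of $D_Q$.

The Galois group of $\bar k/k$ permutes the irreducible factors of $D_Q$ over $\bar k$ transitively. Acting on coefficients of series, it fixes our zero. Hence every factor vanishes there, and since the zero is nonsingular there is only one factor. Now apply Fact~\ref{fact:BN}.
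\end{proof}

\section{From Systems of Conditions to Periodic Graphs}\label{sec:encode}

\subsection{Systems of Conditions}
Consider finitely many unknown sequences $X\colon\ZZ\to\RR$. A \demph{term} is an expression $X(n+e)+b$ with integers $e\geq0$ and $b$. A \demph{condition} is a formula built from equalities between terms using ``and'' and ``or''. A \demph{system} $\calS$ is a finite list of conditions, each required to hold for all $n\in\ZZ$. A solution is \demph{$q$-periodic} if $X(n+q)=X(n)$ for every unknown $X$. A system is \demph{elementary} if each condition has one of the forms
\begin{enumerate}
\item[(E1)] $X(n)=Y(n+e)$, with $e\geq1$;
\item[(E2)] $X(n)=Y(n)+1$;
\item[(E3)] $\{X(n),Y(n)\}=\{X'(n),Y'(n)\}$, as multisets.
\end{enumerate}

\begin{Lemma}\label{lem:elementary}
From a system $\calS$ one can compute an elementary system which, for every $q$, has a $q$-periodic solution if and only if $\calS$ does.
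\end{Lemma}

\begin{proof}
Using (E1) and (E2), any term may be replaced by a new unknown. The condition $W\in\{X,Y\}$ is expressed by $\{W,W'\}=\{X,Y\}$ with $W'$ new. Iterating, we can express that $W$ belongs to any list of two or more terms.

By distributivity it suffices to express a disjunction of equalities $X_i=Y_i$ between terms, for $1\leq i\leq k$. We may take $k\geq2$ by repeating an equality. We claim that the disjunction holds if and only if, for each $t=0,1,\dots,k^2$, there is a number
\[
W_t\in\{X_i+it\mid 1\leq i\leq k\}\cap\{Y_j+jt\mid 1\leq j\leq k\}.
\]
One direction is clear. Conversely, for $i\neq j$ the equality $X_i+it=Y_j+jt$ holds for at most one $t$, so some $W_t$ must come from a pair with $i=j$. All the new unknowns can be chosen with the same period as the old ones.
\end{proof}

\subsection{Networks}
A \demph{block} $P$ is a set of four vertices identified with the group $(\ZZ/2)^2$. Its four characters, extended by zero, are orthogonal functions with values $\pm1$ on $P$. The trivial one is written $1_P$. We use three kinds of gadget.
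\begin{itemize}
\item A \demph{copy gadget} is one block with no edges.
\item A \demph{shift gadget} is one block with the edges $\{v,v+v_0\}$, for a fixed $v_0\neq0$.
\item A \demph{pair gadget} consists of two blocks $P,P'$ with chosen nontrivial characters $\alpha,\beta$. We join $v\in P$ to $v'\in P'$ when $\alpha(v)=\beta(v')$.
\end{itemize}
The adjacency operator of a pair gadget acts by
\[
\alpha\mapsto2\beta,\qquad\beta\mapsto2\alpha,\qquad1_P\mapsto2\cdot1_{P'},\qquad1_{P'}\mapsto2\cdot1_P.
\]
In all three kinds of gadget, every other character $\sigma$ is an eigenvector of the adjacency operator. Its eigenvalue $e_\sigma$ is $\sigma(v_0)$ in a shift gadget and $0$ otherwise.

We group the characters into \demph{wires} $\omega$, each with an \demph{entrance} $\omega^\ent$ and an \demph{exit} $\omega^\ex$. In a pair gadget, $(\alpha,\beta)$ is a \demph{double wire} with entrance $\alpha$ and exit $\beta$. Every other character is a wire by itself, and is its own entrance and exit. Such a wire is \demph{single} if the character is nontrivial.

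A \demph{network} is a $\ZZ$-periodic family of gadgets, finitely many in each cell $n\in\ZZ$, with a periodic family of disjoint ordered pairs of wires called \demph{links}. A link joins two single wires or two double wires. We require:
\begin{enumerate}
\item[(N1)] Linked wires lie in different gadgets, and two gadgets share at most one link.
\item[(N2)] Every block contains a linked single wire.
\end{enumerate}
Suppose that each block $P$ is assigned a real number $x_P$. The \demph{value} of a single wire $\sigma$ in $P$ is $x_P+e_\sigma$, and the value of a double wire is the multiset $\{x_P,x_{P'}\}$. The assignment \demph{solves} the network if linked wires have equal values.

\begin{Lemma}\label{lem:network}
From an elementary system one can compute a network which, for every $q$, has a $q$-periodic solution if and only if the system does.
\end{Lemma}

\begin{proof}
For each unknown $X$, place in cell $n$ one copy gadget for each occurrence of $X$ in the system, and link these gadgets in a path. In a solution they carry a common number, which we call $2X(n)$. Each has three single wires, so each has one left for its occurrence.

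For (E1), link the wire for $X$ in cell $n$ to the wire for $Y$ in cell $n+e$. For (E2), add a shift gadget. Its single wires have values $x+1,x-1,x-1$, and we link the first to the wire for $X$ and the second to the wire for $Y$. For (E3), add two pair gadgets and link their double wires. Then link one single wire from each of their four blocks to the wires for $X,Y,X',Y'$, respectively. Conditions (N1) and (N2) hold because each occurrence has its own gadget.
\end{proof}

\subsection{The Graph of a Network}
Fix a network with $s$ wires in each cell. Number the wires of cell $n$ periodically by $sn,\dots,sn+s-1$. Let $e\geq1$ bound the distance between the cells of linked wires, put $r=(2e+1)s$, and let $N$ be the least multiple of $s$ greater than $3r+d$. We decorate the bilayer with these parameters.

For $y=(y_2,\dots,y_d)\in\ZZ^{d-1}$, the sites $(x_1,y)$ of a layer form its \demph{row} $y$. We index the sites of each row by the wires. For each $y$ and each layer, take a copy of all the gadgets of the network, and call it \demph{floor} $y$. We call $y_2$ the \demph{height} of the row and of the floor. Floor $y$ is joined to row $y+6\varepsilon_2$ of its layer using entrances, and to row $y$ using exits.

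For a character $\chi$ of a block $P$, let $\chi_\pm=\{v\in P\mid\chi(v)=\pm1\}$. The indicator function of this set is $\frac12(1_P\pm\chi)$. For $\bullet\in\{\ent,\ex\}$, the sites of the corresponding row have the following neighbors in the floor.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\text{site}&\text{top layer}&\text{bottom layer}\\\hline
\omega,\ \text{not linked}&\omega^\bullet_+&\omega^\bullet_+\\
\omega,\ \text{in a link }(\omega,\pi)&\omega^\bullet_+\cup\pi^\bullet_+&\omega^\bullet_+\cup\pi^\bullet_+\\
\pi,\ \text{in a link }(\omega,\pi)&\omega^\bullet_+\cup\pi^\bullet_-&\omega^\bullet_-\cup\pi^\bullet_+
\end{array}
\]
Condition~\eqref{eq:range} holds, so the result is a decorated bilayer $\Gamma$. It is connected, because the support of $p$ generates $\ZZ^d$, the layers are joined, and the site of the wire $1_P$ is adjacent to all of $P$.

Let $T_\bullet$ be the matrix whose rows are the indicator functions of the sets in the middle column. Let $\Theta$ be the orthogonal involution on functions on a floor that exchanges $\omega^\bullet$ with $\pi^\bullet$, for each link $(\omega,\pi)$ and each $\bullet$, and fixes all other characters. The table shows the following.
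\begin{enumerate}
\item[(T1)] The bottom layer is attached by the matrices $T_\bullet\Theta$.
\item[(T2)] The rows of $T_\ent$ form a basis for the finite linear combinations of entrances. The same holds for $T_\ex$ and exits.
\item[(T3)] For each double wire $(\alpha,\beta)$ we have $T_\ent\beta=T_\ex\alpha=0$ and $T_\ent\alpha=T_\ex\beta$.
\end{enumerate}
For (T2), note that each $1_P$ is a row. Modulo these rows, the others are $\frac12\omega^\bullet$ for unlinked wires and $\frac12(\omega^\bullet\pm\pi^\bullet)$ for links. Since $\Theta$ permutes the entrances and permutes the exits, (T2) also holds for $T_\bullet\Theta$.

\begin{Lemma}\label{lem:uc}
For every potential $V$ on $\Gamma$, periodic or not, $A+V$ has no finitely supported eigenfunction.
\end{Lemma}

\begin{proof}
Suppose that $\psi\neq0$ has finite support and $(A+V)\psi=\lambda\psi$. Let $l$ be the greatest height of a row or floor on which $\psi$ is nonzero. Fix a layer and any $y$ of height $l$.

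An edge between sites changes the height by at most $5$. So in the eigenvalue equation on row $y+6\varepsilon_2$, only floor $y$ contributes. By (T2), the restriction $\varphi$ of $\psi$ to this floor is orthogonal to every entrance. Thus $\varphi$ is a combination of the exits $\beta$ of double wires.

Let $(\alpha,\beta)$ be a double wire, and pair the eigenvalue equation on floor $y$ with $\alpha$. The function $\varphi$ vanishes on the block of $\alpha$, the function $\psi$ vanishes on row $y+6\varepsilon_2$, and row $y$ contributes nothing because $\alpha$ is orthogonal to all exits. What remains is $2\langle\beta,\varphi\rangle=0$. Hence $\varphi=0$.

The equation on floor $y$ and (T2) now show that $\psi$ vanishes on row $y$. Since the layer and $y$ were arbitrary, this contradicts the choice of $l$.
\end{proof}

\begin{Lemma}\label{lem:balanced}
The graph $\Gamma$ has a balanced $Q\ZZ$-periodic potential if and only if the network has a $q_1$-periodic solution.
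\end{Lemma}

\begin{proof}
Suppose that $V$ is balanced. Fix $y$, restrict $K_\tau$ to floor $y$, and put $G_\tau=(\lambda-K_\tau)^{-1}$. Only floor $y$ contributes to the entries of $\Sigma_\tau$ between rows $y+6\varepsilon_2$ and $y$. By (T1), this gives $T_\ent G_\tp T_\ex^T=T_\ent\Theta G_\bt\Theta T_\ex^T$. By (T2),
\begin{equation}\label{eq:transfer}
\langle\sigma,G_\tp\chi\rangle=\langle\Theta\sigma,G_\bt\Theta\chi\rangle
\end{equation}
whenever one of $\sigma,\chi$ is an entrance and the other is an exit. Taking coefficients of $\lambda^{-2}$ gives the same identity with $K_\tau$ in place of $G_\tau$.

Let $P$ be a block. By (N2) it has a linked single wire $\sigma$, which is both an entrance and an exit. Let $\chi$ be any other character of $P$. By (N1), $\Theta\sigma$ and $\Theta\chi$ lie in different gadgets, so the right side of~\eqref{eq:transfer} vanishes. Hence, on the top copy of $P$,
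\[
0=\langle\sigma,K_\tp\chi\rangle=\sum_{v\in P}V(v)\sigma(v)\chi(v).
\]
The products $\sigma\chi$ are the three nontrivial characters of $P$, so $V$ is constant on this copy. The same argument applies to the bottom copy. Taking both characters in~\eqref{eq:transfer} equal to $1_P$ shows that the two constants agree. Call their common value $x_P$.

For a single wire $\sigma$ in $P$ and a double wire $(\alpha,\beta)$ in $P\cup P'$, we now have
\[
\langle\sigma,G_\tau\sigma\rangle=\frac{4}{\lambda-x_P-e_\sigma},\qquad
\langle\alpha,G_\tau\beta\rangle=\frac{8}{(\lambda-x_P)(\lambda-x_{P'})-4}.
\]
By~\eqref{eq:transfer}, linked wires have equal values. So $(x_P)$ is a $q_1$-periodic solution.

Conversely, let $(x_P)$ be a $q_1$-periodic solution. Let $V$ be zero on the sites and equal to $x_P$ on every copy of $P$. Then $V$ is $Q\ZZ$-periodic, and all floors have the same resolvent $G$. We compute $E=G-\Theta G\Theta$. It vanishes on trivial characters and on all other unlinked wires. It vanishes on linked single wires because their values agree. On the span of a double wire $(\alpha,\beta)$, the matrix of $G$ is
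\[
\frac{1}{(\lambda-x_P)(\lambda-x_{P'})-4}\begin{pmatrix}\lambda-x_{P'}&2\\2&\lambda-x_P\end{pmatrix}.
\]
For the wire linked to it, the matrix is either the same or has its diagonal entries exchanged. Therefore
\[
E=\sum_{(\alpha,\beta)}f_\alpha(\lambda)\,\big(\alpha\alpha^T-\beta\beta^T\big)
\]
for some rational functions $f_\alpha$, where the sum is over double wires.

The blocks of $\Sigma_\tp-\Sigma_\bt$ between distinct rows are zero, $T_\ent ET_\ex^T$, or its transpose. Each row meets two floors, so each diagonal block is $T_\ent ET_\ent^T+T_\ex ET_\ex^T$. All of these vanish by (T3). Hence $V$ is balanced.
\end{proof}

\begin{Remark}
The last cancellation is the source of the word ``or'' in our systems. Exchanging the two values on a double wire changes what each of its ends sees. When the exchange is made on every floor, the changes from neighboring floors cancel. This is the familiar fact that reflecting a periodic chain preserves its discriminant.
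\hfill$\diamond$
\end{Remark}

\begin{Theorem}\label{thm:realization}
From $d\geq2$ and a system $\calS$ one can compute a connected $\ZZ^d$-periodic graph $\Gamma_\calS$ with the following properties, for every $Q\in\NN^d$.
\begin{enumerate}
\item[(a)] For every $Q\ZZ$-periodic potential, $D_Q$ has no flat factor, and is either irreducible or a product of two distinct irreducible polynomials.
\item[(b)] Some $Q\ZZ$-periodic potential makes $D_Q$ reducible if and only if $\calS$ has a $q_1$-periodic solution.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\Gamma_\calS$ be the graph of the network given by Lemmas~\ref{lem:elementary} and~\ref{lem:network}. By Lemma~\ref{lem:uc} and Remark~\ref{rm:basic}(i), there are no flat factors. By Lemma~\ref{lem:branches} and Theorem~\ref{thm:criterion}, $D_Q=g_+g_-$ with $g_+\neq g_-$ if the potential is balanced, and $D_Q$ is irreducible otherwise. Part (b) now follows from Lemma~\ref{lem:balanced}.
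\end{proof}

\section{Applications}\label{sec:app}

We first show that periodic solutions of systems can perform arithmetic.

\begin{Lemma}\label{lem:dioph}
From an integer polynomial $\Phi$ one can compute a system $\calS_\Phi$ that has a periodic solution if and only if $\Phi$ has a zero in the positive integers. A $q$-periodic solution gives a zero whose coordinates divide $q$.
\end{Lemma}

\begin{proof}
For positive integers, $u+v=w$ is equivalent to
\[
(uw+1)(vw+1)=w^2(uv+1)+1,
\]
as observed by J.~Robinson~\cite{Rob}. So after adding unknowns, $\Phi=0$ is equivalent to a finite list of equations $u=1$, $v=u+1$, and $w=uv$ in positive integers. Include an unknown equal to $1$, and include the equation $u=u\cdot1$ for every unknown $u$.

Represent each unknown by a sequence, which we require to be constant. Add one more constant sequence $Z$. Adding the same number to all sequences preserves solutions, so we normalize $Z=0$ and write $1$ for the term $Z+1$. The equations $u=1$ and $v=u+1$ are then conditions. For each equation $w=uv$, introduce three sequences $I,J,L$. Using primes for values at $n+1$, we require that at each $n$ one of the following holds:
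\begin{enumerate}
\item $(I',J',L')=(I+1,\,J,\,L+1)$;
\item $I=u$ and $(I',J',L')=(1,\,J+1,\,L+1)$;
\item $(I,J,L)=(u,v,w)$ and $(I',J',L')=(1,1,1)$.
\end{enumerate}

Take a $q$-periodic solution, and choose $q$-periodically an alternative that holds at each $n$. Alternative (3) occurs, since otherwise $L$ would always increase. Let $n_0<n_1$ be consecutive occurrences. On $n_0<n\leq n_1$ the sequence $L$ counts from $1$ to $w$, so $w=n_1-n_0$. The occurrences of (2) cut this interval into runs. On each run $I$ counts from $1$ to $u$, while $J$ counts the runs from $1$ to $v$. Hence $u$ and $v$ are positive integers and $w=uv$. Also $L$ has least period $w$, so $w$ divides $q$. Every unknown occurs as some $w$, so we obtain the required zero of $\Phi$.

Conversely, if $w=uv$ in positive integers, then counting in this way gives $w$-periodic sequences $I,J,L$. A common multiple of the unknowns is a period for the whole system.
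\end{proof}

Fix $d\geq2$, and write $\Gamma_\Phi$ for the graph that Theorem~\ref{thm:realization} assigns to $\calS_\Phi$.

\subsection{Bloch Varieties}
Call a periodic graph \demph{always irreducible} if $D_Q$ is irreducible for every $Q\in\NN^d$ and every $Q\ZZ$-periodic potential. For our graphs $D_Q$ is square-free, so it is equivalent to ask that the Bloch variety be irreducible.

\begin{Theorem}\label{thm:bloch}
The graph $\Gamma_\Phi$ is always irreducible if and only if $\Phi$ has no zero in the positive integers. Consequently, for each $d\geq2$:
\begin{enumerate}
\item[(a)] No algorithm decides whether a connected $\ZZ^d$-periodic graph is always irreducible.
\item[(b)] For graphs that are not always irreducible, no computable function of the graph bounds the least index $q_1\cdots q_d$ at which $D_Q$ is reducible for some potential.
\end{enumerate}
\end{Theorem}

\begin{proof}
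The first statement combines Theorem~\ref{thm:realization} with Lemma~\ref{lem:dioph}, and (a) follows from Fact~\ref{fact:MRDP}. By Lemma~\ref{lem:dioph}, a bound as in (b) would give a computable bound for some zero of $\Phi$ whenever one exists. This again contradicts Fact~\ref{fact:MRDP}.
\end{proof}

\begin{Example}
Let $\Phi=u^2-61v^2-1$. The least positive solution of this Pell equation has $u=1766319049$. So on $\Gamma_\Phi$ the polynomial $D_Q$ is irreducible for every potential whenever $q_1<1766319049$, and yet it factors for some potential of larger period.
\hfill$\diamond$
\end{Example}

The difficulty does not come from the size of the fundamental domain.

\begin{Corollary}\label{cor:fixed}
For each $d\geq2$ there is a finite multigraph such that no algorithm decides, among the connected $\ZZ^d$-periodic graphs with this quotient, which are always irreducible.
\end{Corollary}

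\begin{proof}
Let $\mathcal H$ be a recursively enumerable set of primes that is not recursive, and let $\Phi(u,v_1,\dots,v_k)$ represent it as in Fact~\ref{fact:MRDP}. In a periodic solution of $\calS_\Phi$, the sequence $L$ attached to the equation $u=u\cdot1$ has least period $u$. For a prime $e$, add the condition $L(n)=L(n+e)$, of type (E1), to the elementary form of $\calS_\Phi$. The new system has a periodic solution if and only if some $u\in\mathcal H$ divides $e$, that is, if and only if $e\in\mathcal H$.

The resulting networks differ only in the distance between the two ends of one orbit of links. In particular they have the same $s$. Since $s$ divides $N$, their graphs have the same quotient.
\end{proof}

The problem is hard even if the period lattice is not changed.

\begin{Corollary}
For each $d\geq2$, it is NP-hard to decide whether some $\ZZ^d$-periodic potential makes the dispersion polynomial of a connected $\ZZ^d$-periodic graph reducible.
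\end{Corollary}

\begin{proof}
Given an instance of 3-SAT, take an unknown $Z$ and an unknown $X$ for each variable. Replace the two literals of that variable by the equalities $X=Z$ and $X=Z+1$. The resulting system has a $1$-periodic solution exactly when the instance is satisfiable. Each clause contributes a bounded number of gadgets, so the graph is computed in polynomial time. Apply Theorem~\ref{thm:realization} with $Q=(1,\dots,1)$.
\end{proof}

\subsection{Fermi Varieties and Embedded Eigenvalues}
Given a periodic potential, call $\lambda$ a \demph{defect energy} if it is interior to a band and becomes an eigenvalue on $\ell^2(\Gamma)$ after the potential is changed at finitely many vertices.

\begin{Theorem}\label{thm:fermi}
The following are equivalent.
\begin{enumerate}
\item[(a)] The polynomial $\Phi$ has no zero in the positive integers.
\item[(b)] For every $Q$ and every $Q\ZZ$-periodic potential on $\Gamma_\Phi$, all but finitely many Fermi varieties are irreducible.
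\item[(c)] Every periodic potential on $\Gamma_\Phi$ has only finitely many defect energies.
\end{enumerate}
Consequently, for each $d\geq2$, no algorithm decides whether a connected $\ZZ^d$-periodic graph has the property in {\rm(b)}, and none decides whether it has the property in {\rm(c)}.
\end{Theorem}

\begin{proof}
By Lemmas~\ref{lem:elementary}, \ref{lem:network}, \ref{lem:balanced}, and~\ref{lem:dioph}, statement (a) holds exactly when no periodic potential is balanced. So (a) and (b) are equivalent by Corollary~\ref{cor:fermi}. That corollary, Fact~\ref{fact:KV}, and Lemma~\ref{lem:uc} show that (a) implies (c).

It remains to show that a balanced potential has infinitely many defect energies. Let $\lambda_*$ be the maximum of the spectrum of $H$. Since the graph is connected, the Perron--Frobenius theorem gives a positive periodic solution of $H\psi=\lambda_*\psi$. It also shows that every Floquet solution at $\lambda_*$ with multiplier in $\TT^d$ is a multiple of this one, and that the roots of $\kappa$ are less than $\lambda_*$.

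The Schur complement $R(\lambda_*)$ is nonnegative, and it is block diagonal because $C=0$. Let $R_-(\lambda)=\lambda-p-M(\lambda)$ be its antisymmetric block. A positive solution is not antisymmetric, so the Floquet matrices of $R_-(\lambda_*)$ are positive definite on all of $\TT^d$. By compactness, $R_-(\lambda)$ is positive and invertible on $\ell^2(\ZZ^d)$ for all $\lambda$ in some interval $(\lambda_*-\epsilon,\lambda_*)$. There are no flat factors, so for small $\epsilon$ this interval is interior to the top band and contains no root of $\kappa$.

For such $\lambda$, let $\varphi=R_-(\lambda)^{-1}1_{\{0\}}$, so that $\varphi(0)>0$. Add $1/\varphi(0)$ to the potential at the origin of each layer. The function equal to $\varphi$ on the top layer and $-\varphi$ on the bottom layer then lies in the kernel of the new Schur complement. Applying $(\lambda-K_\tau)^{-1}B_\tau^T$ extends it over the gadgets to a square-summable eigenfunction. Thus every $\lambda$ in the interval is a defect energy.
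\end{proof}

\begin{Remark}
Our graphs have long edges and are built for the purpose. The results do not rule out effective criteria for restricted classes, such as planar graphs. They also leave open the case $d=1$, since the proof of Theorem~\ref{thm:criterion} uses a second variable to produce a crossing of branches at infinity.
\hfill$\diamond$
\end{Remark}

\end{document}
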